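\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[Canonical decomposition and spectral multiplicity]
{Canonical decomposition, Beurling degree and spectral multiplicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A15, 47B35; Secondary 47A16, 47A45, 30H10}
\keywords{Beurling-Lax-Halmos Theorem, strong $L^2$-function, canonical decomposition,
Beurling degree, spectral multiplicity, model operator}

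\begin{abstract}
Curto, Hwang and Lee obtained a canonical decomposition $\Phi=\Delta A^*+B$ of
operator-valued strong $L^2$-functions, together with three theorems on the spectral
multiplicity of the backward shift on the model space $\cH(\Delta)$. We derive all four
results from one orthogonality computation and one explicit series. Apart from standard
Hilbert space and Hardy space facts, the only input is the Beurling-Lax-Halmos Theorem.
The argument needs neither the finite-dimensionality nor the pseudo-continuation assumed
in the original multiplicity formulas. For every inner function $\Delta$, the spectral
multiplicity equals the Beurling degree of $\Delta$, and it depends only on a two-sided
inner factor of $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of A. Beurling \cite{Be}, P.D. Lax \cite{La} and P.R. Halmos \cite{Ha1}, the
invariant subspaces of the backward shift $S_E^*$ on a vector-valued Hardy space $H^2_E$
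are the model spaces
$$
\cH(\Delta):=H^2_E\ominus\Delta H^2_{E'},
$$
where $\Delta$ is an inner function with values in $\cB(E',E)$. Put
$T:=S_E^*|_{\cH(\Delta)}$. R.E. Curto, I.S. Hwang and W.Y. Lee \cite{CHL}, continuing
\cite{HL}, studied two questions raised by this description.

\begin{question}\label{q1}
What replaces the Douglas-Shapiro-Shields factorization $\Phi=\Delta A^*$ (cf.
\cite{DSS}) for an arbitrary strong $L^2$-function $\Phi$\,?
\end{question}

\begin{question}\label{q2}
How can the spectral multiplicity $\mu_T$ be read off from $\Delta$\,?
\end{question}

Their answers are the four results which they designate as their main theorems. We use
the numbering of the October 2019 version of \cite{CHL}; the terms are defined below.

\begin{itemize}
\item[(A)] (Theorem 5.1) Every strong $L^2$-function has a canonical decomposition
$\Phi=\Delta A^*+B$, which is essentially unique if $\dim E'<\infty$.
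\item[(B)] (Theorem 6.6) If $\dim E'<\infty$, then $\mu_T$ is the Beurling degree
$\deg_B(\Delta)$.
\item[(C)] (Theorem 7.14) If $\Delta$ has a meromorphic pseudo-continuation of bounded
type and $\widetilde\Delta$ is outer, then $\mu_T=1$.
\item[(D)] (Theorem 7.24) If $\Delta$ has such a pseudo-continuation and
$0<\dim E'<\infty$, then $\mu_T=\mu_{T_s}\le\dim E'$. Here $T_s$ is the model operator of
a two-sided inner factor $\Delta_s$ of $\Delta$, and $T_s$ is of class $C_0$.
\end{itemize}

The purpose of this paper is to give a short, self-contained proof of (A)--(D). It
also shows that
\begin{equation}\label{main}
\mu_T=\deg_B(\Delta)=\mu_{T_s}\quad\hbox{for every inner function $\Delta$.}
\end{equation}

The proof is organized around a single condition on a shift-invariant subspace $M$ of
$H^2_E$:
\begin{equation}\label{key}
M\cap\Delta L^2_{E'}=\Delta H^2_{E'}.
\end{equation}
When $M$ is the kernel of the adjoint Hankel operator attached to $\Phi$, condition
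\eqref{key} expresses both the analyticity and the coprimeness required in a canonical
decomposition. Existence and uniqueness in (A) then follow from a dimension count. When
$M$ is the orthogonal complement of the orbit of a set $F$, condition \eqref{key} says
that $F$ generates $\cH(\Delta)$ together with the subspace
$\cl P_+(L^2_E\ominus\Delta L^2_{E'})$. Adding a series to one vector of $F$ captures all
of that subspace, and this yields (B), (C) and (D).

The only earlier proofs of these four theorems known to us are those of \cite{CHL} and,
for (A) and (B), of \cite{HL}. In \cite{CHL}, coprimeness and uniqueness are handled by
separate arguments with inner divisors, and (B) is deduced from uniqueness. The proofs of
(C) and (D) go through complementary factors, pseudo-continuations, scalar inner multiples
and the Complementing Lemma. None of these four tools appears here, and no result of
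\cite{CHL} or \cite{HL} is used.

Several ingredients are borrowed. From \cite{CHL} we keep the choice of $\Delta,A,B$, the
statement of Lemma \ref{nc} (part of their Theorem 4.10; see \cite{Ka} for a related
dimension count), the function $\Phi$ built from a generating set, and the idea of
modifying just one generator. The factorization in Lemma \ref{factor}, also used there,
belongs to the model theory of Sz.-Nagy and Foia\c s \cite{SFBK}. The series in Lemma
\ref{absorb} adapts the classical construction of a cyclic vector for the backward shift
(cf. \cite{Ha2}, \cite{Ro}), which also underlies the supercyclicity criterion \cite{Sa}.
Theorem \ref{free} amounts to the cyclicity of contractions of class $C_{01}$. We recall
results of this kind from \cite{SF1} and do not claim that statement as new. Multiplicities
of contractions with finite defect indices are treated in \cite{SF2}, \cite{Wu},
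\cite{VK} and \cite{Va}, and we claim no priority for $\mu_T=\mu_{T_s}$ in the
matrix-valued case either. Our contribution is the reduction to \eqref{key}, and the
generality of \eqref{main} that results from it.

Section 2 fixes notation. Section 3 proves (A), Section 4 proves (B), and Section 5 proves
(C) and (D) and settles a problem posed in \cite{CHL}.

\section{Preliminaries}

All Hilbert spaces are complex and separable, and dimensions and cardinalities take values
in $\{0,1,\dots,\infty\}$. General references are \cite{Ni}, \cite{Pe} and \cite{SFBK}.
Let $P_+$ be the orthogonal projection of $L^2_E$ onto $H^2_E$, where the functions live on
the unit circle $\mathbb T$, and let $S_E$ be multiplication by $z$ on $H^2_E$. Comparing
Fourier coefficients gives
\begin{equation}\label{shift}
S_E^{*n}P_+u=P_+(\bar z^nu)\quad(u\in L^2_E),\qquad
\lim_{n\to\infty}\|S_E^{*n}f\|=0\quad(f\in H^2_E).
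\end{equation}
The unitary operator $(Ju)(z):=\bar z\,u(\bar z)$ interchanges $H^2_E$ and
$L^2_E\ominus H^2_E$. For an operator-valued function $\Psi$ on $\mathbb T$, put
$\Psi^*(z):=\Psi(z)^*$, $\breve\Psi(z):=\Psi(\bar z)$ and
$\widetilde\Psi(z):=\Psi(\bar z)^*$. If $\Psi$ is bounded and analytic, so is
$\widetilde\Psi$.

A function $\Delta\in H^\infty(\cB(E',E))$ is {\it inner} if its values on $\mathbb T$ are
isometries a.e., and {\it two-sided inner} if they are unitary a.e. We allow $E'=\{0\}$.

\medskip
\noindent{\bf The Beurling-Lax-Halmos Theorem} (\cite{Be}, \cite{La}, \cite{Ha1}).
Each closed $S_E$-invariant subspace of $H^2_E$ equals $\Delta H^2_{E'}$ for an inner
function $\Delta$. The subspace determines $\Delta$ up to right multiplication by a
constant unitary operator.
\medskip

For $F\subseteq H^2_E$, let $E_F^*$ be the closed linear span of $\{S_E^{*n}f: f\in F,\
n\ge0\}$, and put
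$$
\cM(F):=H^2_E\ominus E_F^*=\{h\in H^2_E:\ z^nh\perp F\ \hbox{for all}\ n\ge0\}.
$$
The {\it degree of non-cyclicity} of $F$ is
$$
\nc(F):=\sup_{|\zeta|<1}\dim\{g(\zeta):g\in\cM(F)\}.
$$
The {\it spectral multiplicity} $\mu_T$ of $T=S_E^*|_{\cH(\Delta)}$ is the least
cardinality of a nonempty set $F$ with $E_F^*=\cH(\Delta)$. Thus $\mu_T=1$ on the zero
space, which is the convention of \cite{CHL}.

A $\cB(D,E)$-valued function $\Phi$, defined a.e. on $\mathbb T$, is a {\it strong
$L^2$-function} if $\Phi x\in L^2_E$ for all $x\in D$. These functions form
$L^2_s(\cB(D,E))$, and those with $\Phi x\in H^2_E$ for all $x$ form $H^2_s(\cB(D,E))$. The
map $x\mapsto\Phi x$ from $D$ to $L^2_E$ is bounded by the closed graph theorem, since
$L^2$-convergence implies a.e. convergence along a subsequence. Fix an orthonormal basis
$\{d_k\}$ of $D$ and put
$$
\{\Phi_+\}:=\{P_+(\Phi d_k)\}_k,\qquad F_\Phi:=\{P_+(\bar z\,\Phi d_k)\}_k .
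$$
By \eqref{shift} and the boundedness just noted,
\begin{equation}\label{MPhi}
M_\Phi:=\cM(F_\Phi)=\{h\in H^2_E:\ h\perp\bar z^n\Phi x\ \hbox{for all}\ x\in D,\ n\ge1\},
\end{equation}
and $\cM(\{\Phi_+\})$ has the same description with $n\ge0$. The Hankel operator
$H_{\breve\Phi}$, defined on polynomials by $p\mapsto P_+J(\breve\Phi p)$, sends $z^{n-1}x$
to $P_+(\bar z^n\Phi x)$. So $M_\Phi$ is the space $\ker H^*_{\breve\Phi}$ of \cite{CHL}.

Let $\Omega$ be inner with values in $\cB(G,E)$, and let $\Psi\in L^2_s(\cB(D,E))$. Testing
on a countable dense subset of $D$, we see that
\begin{equation}\label{range}
\Psi x\in\Omega L^2_G\ \hbox{for all}\ x\in D
\quad\Longrightarrow\quad \Psi=\Omega\Omega^*\Psi\ \hbox{a.e.}
\end{equation}
We call $\Omega$ a {\it left inner divisor} of $\Psi$ if $\Psi=\Omega\Psi'$ with
$\Psi'\in H^2_s(\cB(D,G))$. By \eqref{range}, this means that $\Psi x\in\Omega H^2_G$ for
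all $x$. Two functions $\Psi_i\in H^2_s(\cB(D_i,E))$ ($i=1,2$) are {\it left coprime} if
all their common left inner divisors are constant unitary operators. The common divisors
are those $\Omega$ for which $\Omega H^2_G$ contains the shift-invariant subspace generated
by the vectors $\Psi_ix$. Hence, by the Beurling-Lax-Halmos Theorem,
\begin{equation}\label{coprime}
\Psi_1,\Psi_2\ \hbox{are left coprime}\iff
\bigvee\{z^n\Psi_ix:\ n\ge0,\ x\in D_i,\ i=1,2\}=H^2_E,
\end{equation}
where $\bigvee$ is the closed linear span. Finally, $\Delta$ and $A$ are {\it right
coprime} if $\widetilde\Delta$ and $\widetilde A$ are left coprime.

\section{A canonical decomposition of strong $L^2$-functions}

Throughout this section, $\Phi\in L^2_s(\cB(D,E))$.

\begin{df}[\cite{CHL}]
A {\it canonical decomposition} of $\Phi$ is an expression $\Phi=\Delta A^*+B$ in which
\begin{itemize}
\item[(i)] $\Delta$ is inner with values in $\cB(E',E)$,
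$\widetilde A\in H^2_s(\cB(D,E'))$ and $B\in L^2_s(\cB(D,E))$;
\item[(ii)] $\Delta$ and $A$ are right coprime;
\item[(iii)] $\Delta^*B=0$;
\item[(iv)] $\nc\{\Phi_+\}\le\dim E'$.
\end{itemize}
\end{df}

The first lemma is the computation on which the paper rests.

\begin{lem}\label{dual}
Let $\Delta$ be inner with values in $\cB(E',E)$. Put $A:=\Phi^*\Delta$ and
$$
N:=\bigvee\{z^n\widetilde\Delta y,\ z^n\widetilde Ax:\ n\ge0,\ y\in E,\ x\in D\}
\subseteq L^2_{E'}.
$$
Then
\begin{equation}\label{identity}
M_\Phi\cap\Delta L^2_{E'}=\Delta\,(L^2_{E'}\ominus JN).
\end{equation}
Moreover, there is an expression of $\Phi$ satisfying (i)--(iii) with this $\Delta$ if and
only if
\begin{equation}\label{keyPhi}
M_\Phi\cap\Delta L^2_{E'}=\Delta H^2_{E'},
\end{equation}
and its other terms are then $A=\Phi^*\Delta$ and $B=(I-\Delta\Delta^*)\Phi$.
\end{lem}

\begin{proof}
Note that $\widetilde A=\widetilde\Delta\breve\Phi$ is a strong $L^2$-function, and that
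$$
J(z^n\widetilde\Delta y)=\Delta^*(\bar z^{n+1}y),\qquad
J(z^n\widetilde Ax)=\Delta^*(\bar z^{n+1}\Phi x).
$$
A function $k\in L^2_{E'}$ is orthogonal to all vectors of the first kind exactly when
$\Delta k\in H^2_E$. By \eqref{MPhi}, it is orthogonal to both kinds exactly when
$\Delta k\in M_\Phi$. This is \eqref{identity}.

The equations $\Phi=\Delta A^*+B$ and $\Delta^*B=0$ have the unique solution
$A=\Phi^*\Delta$, $B=(I-\Delta\Delta^*)\Phi$, and this $B$ is a strong $L^2$-function. What
remains of (i) is the analyticity of $\widetilde A$, that is, $N\subseteq H^2_{E'}$. By
\eqref{coprime}, (i) and (ii) together therefore say that $N=H^2_{E'}$, or equivalently
that $L^2_{E'}\ominus JN=H^2_{E'}$. Since multiplication by $\Delta$ is injective,
\eqref{identity} turns this into \eqref{keyPhi}.
\end{proof}

\begin{lem}\label{nc}
If $M_\Phi=\Theta H^2_{G}$ with $\Theta$ inner, then $\nc\{\Phi_+\}=\dim G$.
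\end{lem}

\begin{proof}
By \eqref{MPhi}, $zM_\Phi\subseteq\cM(\{\Phi_+\})\subseteq M_\Phi$. So the space
$\{g(\zeta):g\in\cM(\{\Phi_+\})\}$ lies in $\Theta(\zeta)G$, with equality when
$\zeta\ne0$. This gives $\nc\{\Phi_+\}\le\dim G$. Conversely, let $e_1,\dots,e_r\in G$ be
orthonormal. For almost every $z\in\mathbb T$, the vectors $\Theta(\rho z)e_j$ converge in
norm to the orthonormal vectors $\Theta(z)e_j$ as $\rho\uparrow1$. They are thus linearly
independent for $\rho$ near $1$, and so $\nc\{\Phi_+\}\ge r$.
\end{proof}

We can now answer Question \ref{q1}.

\begin{thm}[The canonical decomposition]\label{canonical}
Every $\Phi\in L^2_s(\cB(D,E))$ has a canonical decomposition $\Phi=\Delta A^*+B$, in which
$\Delta$ may be any inner function with $\Delta H^2_{E'}=M_\Phi$. If some canonical
decomposition has $\dim E'<\infty$ (as is the case when $\dim E<\infty$), then every other
one arises from it by replacing $(\Delta,A,B)$ with $(\Delta V,AV,B)$, where $V$ is a
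constant unitary operator.
\end{thm}

\begin{proof}
By the Beurling-Lax-Halmos Theorem, $M_\Phi=\Theta H^2_G$ for an inner function $\Theta$.
Then \eqref{keyPhi} holds trivially for $\Delta=\Theta$, and Lemma \ref{nc} gives (iv).
This proves existence.

If some canonical decomposition has $\dim E'<\infty$, then $\dim G<\infty$ by (iv) and
Lemma \ref{nc}. Now let $\Delta$, with values in $\cB(E',E)$, come from an arbitrary
canonical decomposition. By \eqref{keyPhi}, $\Delta H^2_{E'}\subseteq\Theta H^2_G$, so
\eqref{range} gives $\Delta(z)E'\subseteq\Theta(z)G$ a.e. These two spaces have dimensions
$\dim E'$ and $\dim G$, and $\dim G\le\dim E'$ by (iv). As $\dim G<\infty$, they coincide.
Therefore $\Delta L^2_{E'}=\Theta L^2_G\supseteq M_\Phi$, and \eqref{keyPhi} reads
$M_\Phi=\Delta H^2_{E'}$. This determines $\Delta$ up to a constant unitary right factor,
and Lemma \ref{dual} determines $A$ and $B$ from $\Delta$.
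\end{proof}

\section{The Beurling degree}

From now on, $\Delta$ is an arbitrary inner function with values in $\cB(E',E)$, and
$T:=S_E^*|_{\cH(\Delta)}$.

\begin{df}[\cite{CHL}]
The {\it Beurling degree} $\deg_B(\Delta)$ is the least value of $\dim D$, with
$D\ne\{0\}$, for which some $\Phi\in L^2_s(\cB(D,E))$ has a canonical decomposition with
inner function $\Delta$.
\end{df}

The next lemma shows that certain subspaces can be generated without any additional
vector.

\begin{lem}\label{absorb}
Let $R$ be a closed subspace of $L^2_E$ with $zR=R$, and put $K:=\cl P_+R$. For each
$f\in H^2_E$ there is $g\in H^2_E$ such that $E^*_{\{g\}}=E^*_{\{f\}}\vee K$.
\end{lem}

\begin{proof}
Let $(u_j)_{j\ge1}$ list a countable dense subset of the unit ball of $R$, with each
element repeated infinitely often. Put $f_0:=f$. Given $f_{j-1}$, use \eqref{shift} to
choose $n_j$ with $\|S_E^{*n_j}f_{j-1}\|\le 1/(j\cdot j!)$, and put
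$$
f_j:=f_{j-1}+\frac1{j!}\,P_+(z^{n_j}u_j).
$$
Then $(f_j)$ converges to some $g\in f+K$, and
$\|g-f_j\|\le\sum_{i>j}1/i!\le1/(j\cdot j!)$. Since
$S_E^{*n_j}P_+(z^{n_j}u_j)=P_+u_j$, we get
$$
\bigl\|j!\,S_E^{*n_j}g-P_+u_j\bigr\|
\le j!\,\bigl(\|S_E^{*n_j}f_{j-1}\|+\|g-f_j\|\bigr)\le\frac2j .
$$
Each listed vector $u$ occurs for arbitrarily large $j$, so $P_+u\in E^*_{\{g\}}$. Hence
$K\subseteq E^*_{\{g\}}$, and then $f\in g+K\subseteq E^*_{\{g\}}$. For the opposite
inclusion, $K$ is $S_E^*$-invariant by \eqref{shift} because $\bar zR=R$. Thus
$E^*_{\{f\}}\vee K$ is an invariant subspace containing $g$.
\end{proof}

\begin{lem}\label{count}
$\mu_T$ is the least cardinality of a nonempty set $F\subseteq H^2_E$ such that
\begin{equation}\label{keyF}
\cM(F)\cap\Delta L^2_{E'}=\Delta H^2_{E'}.
\end{equation}
\end{lem}

\begin{proof}
If $E_F^*=\cH(\Delta)$, then $\cM(F)=\Delta H^2_{E'}$ and \eqref{keyF} holds. Conversely,
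assume \eqref{keyF}. The space $R:=L^2_E\ominus\Delta L^2_{E'}$ satisfies $zR=R$; let
$K:=\cl P_+R$. A function $h\in H^2_E$ is orthogonal to $K$ exactly when $h\perp R$, that
is, when $h\in\Delta L^2_{E'}$. Taking orthogonal complements in $H^2_E$, we may thus write
\eqref{keyF} as
$$
E_F^*\vee K=\cH(\Delta).
$$
Replace one vector $f\in F$ by the vector $g$ of Lemma \ref{absorb}. The resulting set
generates $\cH(\Delta)$, so $\mu_T\le\card F$.
\end{proof}

This gives a first answer to Question \ref{q2}.

\begin{thm}[Spectral multiplicity equals Beurling degree]\label{degree}
For every inner function $\Delta$,
$$
\mu_T=\deg_B(\Delta).
$$
\end{thm}

\begin{proof}
Suppose that $D\ne\{0\}$ and that $\Phi\in L^2_s(\cB(D,E))$ has a canonical decomposition
with inner function $\Delta$. By Lemma \ref{dual}, the set $F_\Phi$ satisfies \eqref{keyF}.
Hence $\mu_T\le\card F_\Phi\le\dim D$ by Lemma \ref{count}.

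Conversely, let $F=\{f_j\}_{j\in I}$ generate $\cH(\Delta)$, with $\card I=\mu_T$. After
rescaling we may assume that $\sum_j\|f_j\|^2<\infty$. On $D:=\ell^2(I)$ define
$$
\Phi(z)x:=z\sum_{j\in I}x_jf_j(z).
$$
Since $\|\Phi(z)\|^2\le\sum_j\|f_j(z)\|^2$ and the right-hand side is integrable, $\Phi$ is
a strong $L^2$-function. For the standard basis of $D$ we have $F_\Phi=F$, so
$M_\Phi=\Delta H^2_{E'}$. By Theorem \ref{canonical}, $\Phi$ has a canonical decomposition
with inner function $\Delta$. Therefore $\deg_B(\Delta)\le\mu_T$.
\end{proof}

\begin{rem}
When $\dim E'=\infty$, the set $F_\Phi$ itself need not generate $\cH(\Delta)$, so the
correction made in Lemma \ref{absorb} is needed. For example, let $\Delta$ be the constant
inclusion of $E'=\ell^2$ into $E=\mathbb C\oplus\ell^2$, and let $D=\mathbb C$ and
$\Phi=0$. Then \eqref{keyPhi} and (iv) hold, but $F_\Phi=\{0\}$ and
$\cH(\Delta)=H^2\oplus\{0\}$.
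\end{rem}

\section{The spectral multiplicity of model operators}

The {\it inner part} $\Omega=(\widetilde\Delta)^i$ of $\widetilde\Delta$ is the inner
function determined by $\cl\widetilde\Delta H^2_E=\Omega H^2_G$. The function
$\widetilde\Delta$ is {\it outer} if this subspace is all of $H^2_{E'}$. Since
$\widetilde\Delta(z)$ is the adjoint of an isometry, it maps onto $E'$ a.e. By
\eqref{range}, so does $\Omega(z)$. Hence $\Omega$ is two-sided inner, and we may take
$G=E'$. Following \cite{CHL}, put
$$
\Delta_s:=\widetilde\Omega,\qquad T_s:=S_{E'}^*|_{\cH(\Delta_s)}.
$$
Then $\Delta_s$ is two-sided inner and $\Delta_s^*=\breve\Omega$.

\begin{lem}\label{factor}
The function $\Delta_1:=\Delta\Delta_s^*$ is inner, $\Delta=\Delta_1\Delta_s$, and
$$
H^2_E\cap\Delta L^2_{E'}=\Delta_1H^2_{E'}.
$$
\end{lem}

\begin{proof}
Apply \eqref{identity} with $\Phi=0$. Here $M_\Phi=H^2_E$ and $N=\Omega H^2_{E'}$, so
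$JN=\Delta_s^*(L^2_{E'}\ominus H^2_{E'})$. Multiplication by $\Delta_s^*$ is unitary on
$L^2_{E'}$, whence $L^2_{E'}\ominus JN=\Delta_s^*H^2_{E'}$. This gives the displayed
formula, which shows in particular that $\Delta_1$ is analytic. The other assertions hold
because $\Delta_s$ has unitary values.
\end{proof}

Recall that a completely non-unitary contraction is of {\it class $C_0$} if it is
annihilated by a nonzero function in $H^\infty$.

\begin{thm}[Reduction to the two-sided inner factor]\label{reduction}
For every inner function $\Delta$,
$$
\mu_T=\mu_{T_s}\le\max\{1,\dim E'\}.
$$
If $\dim E'<\infty$, then $T_s$ is of class $C_0$.
\end{thm}

\begin{proof}
Define $X:H^2_E\to H^2_{E'}$ by $Xf:=P_+(\Delta_1^*f)$. It is onto, since $X\Delta_1h=h$.
For $h\in H^2_{E'}$, $f\in H^2_E$ and $n\ge0$, we have
$\langle z^n\Delta_1h,f\rangle=\langle z^nh,Xf\rangle$. So, by Lemma \ref{factor}, every
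$F\subseteq H^2_E$ satisfies
$$
\cM(F)\cap\Delta L^2_{E'}=\cM(F)\cap\Delta_1H^2_{E'}=\Delta_1\,\cM(XF).
$$
As $\Delta=\Delta_1\Delta_s$, condition \eqref{keyF} holds if and only if
$\cM(XF)=\Delta_sH^2_{E'}$, that is, if and only if $XF$ generates $\cH(\Delta_s)$. Since
$X$ is onto, Lemma \ref{count} yields $\mu_T=\mu_{T_s}$.

If $E'=\{0\}$, the remaining assertions are trivial. Otherwise, \eqref{MPhi} with
$\Phi=\Delta_s$ gives
$$
\cM(F_{\Delta_s})=\{h\in H^2_{E'}:\Delta_s^*h\in H^2_{E'}\}=\Delta_sH^2_{E'}.
$$
Thus $F_{\Delta_s}$ generates $\cH(\Delta_s)$, and $\mu_{T_s}\le\dim E'$.

Finally, let $\dim E'<\infty$. Then $\delta:=\det\Delta_s$ is a scalar inner function, and
$\delta H^2_{E'}\subseteq\Delta_sH^2_{E'}$ by Cramer's rule. Hence
$\widetilde\delta(T_s)f=P_+(\bar\delta f)=0$ for all $f\in\cH(\Delta_s)$. By \eqref{shift},
$T_s$ is completely non-unitary, so it is of class $C_0$.
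\end{proof}

\begin{thm}[The multiplicity-free case]\label{free}
If $\widetilde\Delta$ is outer, then $\mu_T=1$.
\end{thm}

\begin{proof}
Here $\Delta_s$ is a constant unitary operator, so $\cH(\Delta_s)=\{0\}$. Apply Theorem
\ref{reduction}.
\end{proof}

Theorems \ref{canonical}, \ref{degree}, \ref{free} and \ref{reduction} contain (A), (B),
(C) and (D), respectively. We close with Problem 9.6 of \cite{CHL}, which asks for an inner
function with $\dim E'<\infty$ and $\mu_T=\dim E'+1$. By Theorems \ref{degree} and
\ref{reduction}, there is no such function outside the degenerate case $E'=\{0\}$, in which
$T=S_E^*$.

\begin{cor}
If $E'\ne\{0\}$, then $\mu_T=\deg_B(\Delta)=\deg_B(\Delta_s)\le\dim E'$.
\end{cor}

\begin{thebibliography}{SFBK}

\bibitem[Be]{Be} A. Beurling, {\it On two problems concerning linear transformations in
Hilbert space}, Acta Math. {\bf 81} (1949), 239--255.

\bibitem[CHL]{CHL} R.E. Curto, I.S. Hwang and W.Y. Lee, {\it The Beurling-Lax-Halmos
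theorem for infinite multiplicity}, J. Funct. Anal. {\bf 280} (2021), no.~6, 108884;
arXiv:1910.09957.

\bibitem[DSS]{DSS} R.G. Douglas, H.S. Shapiro and A.L. Shields, {\it Cyclic vectors and
invariant subspaces for the backward shift operator}, Ann. Inst. Fourier (Grenoble)
{\bf 20} (1970), 37--76.

\bibitem[Ha1]{Ha1} P.R. Halmos, {\it Shifts on Hilbert spaces}, J. Reine Angew. Math.
{\bf 208} (1961), 102--112.

\bibitem[Ha2]{Ha2} P.R. Halmos, {\it A Hilbert Space Problem Book}, 2nd ed., Springer,
1982.

\bibitem[HL]{HL} I.S. Hwang and W.Y. Lee, {\it A canonical decomposition of strong
$L^2$-functions}, arXiv:1805.06574.

\bibitem[Ka]{Ka} D.-O. Kang, {\it Kernels of block Hankel operators and independency of
vector-valued functions modulo Nevanlinna class}, arXiv:1804.10391.

\bibitem[La]{La} P.D. Lax, {\it Translation invariant spaces}, Acta Math. {\bf 101} (1959),
163--178.

\bibitem[Ni]{Ni} N.K. Nikolskii, {\it Treatise on the Shift Operator}, Springer, 1986.

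\bibitem[Pe]{Pe} V.V. Peller, {\it Hankel Operators and Their Applications}, Springer,
2003.

\bibitem[Ro]{Ro} S. Rolewicz, {\it On orbits of elements}, Studia Math. {\bf 32} (1969),
17--22.

\bibitem[Sa]{Sa} H.N. Salas, {\it Supercyclicity and weighted shifts}, Studia Math.
{\bf 135} (1999), 55--74.

\bibitem[SF1]{SF1} B. Sz.-Nagy and C. Foia\c s, {\it Vecteurs cycliques et
quasi-affinit\'es}, Studia Math. {\bf 31} (1968), 35--42.

\bibitem[SF2]{SF2} B. Sz.-Nagy and C. Foia\c s, {\it Jordan model for contractions of class
$C_{\cdot0}$}, Acta Sci. Math. (Szeged) {\bf 36} (1974), 305--322.

\bibitem[SFBK]{SFBK} B. Sz.-Nagy, C. Foia\c s, H. Bercovici and L. K\'erchy, {\it Harmonic
Analysis of Operators on Hilbert Space}, 2nd ed., Springer, 2010.

\bibitem[Va]{Va} V.I. Vasyunin, {\it Multiplicity of a spectrum of contractions with finite
defect indices}, Dokl. Akad. Nauk SSSR {\bf 304} (1989), 1041--1043.

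\bibitem[VK]{VK} V.I. Vasyunin and M.T. Karaev, {\it The multiplicity of some
contractions}, Zap. Nauchn. Sem. LOMI {\bf 157} (1987), 23--29.

\bibitem[Wu]{Wu} P.Y. Wu, {\it $C_{\cdot0}$ contractions: cyclic vectors, commutants and
Jordan models}, J. Operator Theory {\bf 5} (1981), 53--62.

\end{thebibliography}

\end{document}
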